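# Vizing's inequality for integer domination, and for almost every graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2006, Brešar, Henning and Klavžar asked whether there is an integer $k$ such that $\gamma_{\{k\}}(G\square H)\ge\gamma(G)\gamma(H)$ for all graphs $G$ and $H$. We show that there is: $k=6$ works. The proof, like an argument of Zerbib, chooses a dominating set of one factor inside the projection of a dominating set of the product. The same method shows that almost every graph $H$ satisfies Vizing's conjecture, simultaneously for all graphs $G$.

## 1. Introduction

Graphs are finite, simple and nonempty. We write $\gamma(G)$ for the domination number, $\gamma^*(G)$ for the fractional domination number, and $G\square H$ for the Cartesian product. A *$\{k\}$-dominating function* of $G$ is a function $f:V(G)\to\{0,\dots,k\}$ whose sum over every closed neighbourhood is at least $k$. The minimum total weight of such a function is denoted $\gamma_{\{k\}}(G)$. Thus $\gamma_{\{1\}}=\gamma$.

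Vizing [15] conjectured that $\gamma(G\square H)\ge\gamma(G)\gamma(H)$; see the survey [3]. Brešar, Henning and Klavžar [4] posed the following problem on integer domination; see also [8].

> **Question.** Is there an integer $k$ such that $\gamma_{\{k\}}(G\square H)\ge\gamma(G)\gamma(H)$ for all graphs $G$ and $H$?

### Previous results

Clark and Suen [6] proved $\gamma(G\square H)\ge\frac12\gamma(G)\gamma(H)$. Suen and Tarr [14] and Zerbib [16] added lower-order terms, and Brešar [2] improved the bound for factors of small packing number. In 2026, Steiner [13] raised the constant to about $0.5643$, and Aliabadi and Krop [1] raised it to $2/3$. Hence, for every $k$,
$$\gamma_{\{k\}}(G\square H)\ge\tfrac23\gamma(G)\gamma(H).$$
Improving a bound in [4], Choudhary, Margulies and Hicks [5] proved
$$\gamma_{\{k\}}(G\square H)\ge\tfrac1{2k}\gamma_{\{k\}}(G)\gamma_{\{k\}}(H).$$

Taking $k$ large in these bounds does not answer the Question, because for every fixed $k$ the ratio $\gamma_{\{k\}}/\gamma$ can be arbitrarily close to $1$. For example, take a clique of order $n\ge k$, and for each of its $k$-subsets add $n$ new vertices adjacent to exactly that subset. This graph has $\gamma\ge n-k+1$ and $\gamma_{\{k\}}\le n$.

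Davila and Krop [8] answered the Question, with $k=2$, when one factor is claw-free. They proved this for the *Roman $\{2\}$-domination number* $\gamma_{R2}$. This is the minimum weight of a function $f:V\to\{0,1,2\}$ such that every vertex with $f(v)=0$ has neighbourhood sum at least $2$. Clearly $\gamma_{R2}\le\gamma_{\{2\}}$. To our knowledge, no value of $k$ was known to work for all graphs.

### New results

We answer the Question affirmatively.

**Theorem 1.** *For all graphs $G$ and $H$ and every $k\ge6$,*
$$\gamma_{\{k\}}(G\square H)\ge\gamma(G)\gamma(H).$$

When $\gamma/\gamma^*$ is large for one factor, we can lower $k$ to $2$, and in diameter two to $1$.

**Theorem 2.** *Suppose that $\gamma(H)\ge32\gamma^*(H)$, and let $G$ be any graph.*

*(a) We have $\gamma_{\{2\}}(G\square H)\ge\gamma_{R2}(G\square H)\ge\gamma(G)\gamma(H)$.*

*(b) If $H$ has diameter at most two, then $\gamma(G\square H)\ge\gamma(G)\gamma(H)$.*

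**Corollary 3.** *Fix $\varepsilon>0$ and let $2\sqrt{(\ln n)/n}\le p\le1-\varepsilon$. Let $H$ be the binomial random graph on $n$ vertices with edge probability $p$. With probability tending to $1$ as $n\to\infty$,*
$$\gamma(G\square H)\ge\gamma(G)\gamma(H)\quad\text{for every graph }G.$$

The case $p=1/2$ says that almost every graph satisfies Vizing's conjecture. Contractor and Krop [7] had proved the inequality for almost all *pairs* of graphs, subject to a restriction on their relative orders. In Corollary 3 the graph $G$ is arbitrary and may depend on $H$.

We do not decide whether $k=2$ works for all pairs of graphs, and we do not settle Vizing's conjecture.

### Method

The Clark–Suen argument rests on the fact that a projected part of a dominating set of $G\square H$, together with the vertices it misses, dominates a factor. Zerbib's idea [16] is to run this argument with a dominating set of $G$ chosen *inside the projection* of the dominating set of the product.

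Our construction has a similar feature, in weighted form. Let $F$ be the projection onto $G$ of a dominating function of the product. We construct a random dominating set $S$ of $G$ with
$$\Pr(g\in S)\le F(g)/\gamma(H)\quad\text{for every }g\in V(G).$$
So $S$ lies inside the projection, and summing over $g$ gives the product inequality with no loss. The construction needs $\gamma(H)\ge3\gamma^*(H)$. We then show that in a minimal counterexample one factor must satisfy this condition.

We also use the standard method of random sampling with alterations, the greedy covering estimate of Lovász [10], and products of fractional packings as in [9]. Estimating the cost of the missed vertices through packing parameters appears in [2, 13].

## 2. Projections and covering estimates

We write $N(\cdot)$ and $N[\cdot]$ for open and closed neighbourhoods. For a function $w$ and a set $X$, put $w(X)=\sum_{v\in X}w(v)$. The total weight of $w$ is $|w|$.

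For $A\subseteq V(G)$, let $\gamma_G(A)$ be the minimum size of a set $S\subseteq V(G)$ with $A\subseteq N[S]$. A *fractional packing of $A$* is a function $\alpha:V(G)\to\mathbb R_{\ge0}$, supported on $A$, with $\alpha(N[v])\le1$ for every $v\in V(G)$. Let $\gamma_G^*(A)$ be the maximum weight of a fractional packing of $A$. By linear programming duality [12], this is also the minimum weight of a function $w:V(G)\to\mathbb R_{\ge0}$ with $w(N[v])\ge1$ for all $v\in A$. In particular, $\gamma^*(G)=\gamma_G^*(V(G))$.

Let $A\subseteq V(G)$, $B\subseteq V(H)$ and $f:V(G)\times V(H)\to\mathbb Z_{\ge0}$. We say that $f$ *$k$-dominates* $A\times B$ if $f(N_{G\square H}[z])\ge k$ for every $z\in A\times B$. It *weakly $k$-dominates* $A\times B$ if this holds for every $z\in A\times B$ with $f(z)=0$. Define
$$F(g)=\sum_{h\in V(H)}f(g,h),\qquad X_h=\{g:f(g,h)>0\},$$
$$Y_g=\{h:f(g,h)>0\},\qquad R_g=B\setminus N_H[Y_g].$$
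Since $f$ is integer-valued, $|Y_g|\le F(g)$.

**Lemma 4.** *Suppose that $f$ weakly $k$-dominates $A\times B$, where $k\ge1$, and let $g\in A$.*

*(a) We have $\gamma_H(R_g)\ge\gamma_H(B)-F(g)$.*

*(b) For every $h\in R_g$, the vertex $g$ has a neighbour in $X_h$. Moreover, $F(N_G(g))\ge k|R_g|$.*

*(c) If $h\in B$ and $g\notin N_G[X_h]$, then $\sum_{v\in N_H[h]}f(g,v)\ge k$.*

*Proof.* The set $Y_g$, together with any set dominating $R_g$, dominates $B$. This gives (a).

If $h\in R_g$, then $f$ vanishes on $\{g\}\times N_H[h]$. Hence $\sum_{u\in N_G(g)}f(u,h)\ge k$. This gives the first claim of (b), and summing over $h\in R_g$ gives the second.

In (c), $f$ vanishes on $N_G[g]\times\{h\}$. So all the weight adjacent to $(g,h)$ lies in $\{g\}\times N_H[h]$. ∎

Write $\lambda_j=1+\frac12+\dots+\frac1j$. The next lemma is the greedy estimate of [10] in the form we need.

**Lemma 5.** *For $R\subseteq B\subseteq V(H)$ and every integer $j\ge1$,*
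$$\gamma_H(R)\le\frac{|R|}{j}+(\lambda_j-1)\gamma_H^*(B).$$

*Proof.* We use induction on $j$. The case $j=1$ is trivial.

For $j\ge2$, repeatedly choose a vertex that dominates at least $j$ still undominated vertices of $R$, for as long as this is possible. Let $R'$ be the set left undominated. Weight $1/(j-1)$ on each vertex of $R'$ is a fractional packing of $B$, so $|R'|\le(j-1)\gamma_H^*(B)$. By induction,
$$\gamma_H(R)\le\frac{|R|-|R'|}{j}+\frac{|R'|}{j-1}+(\lambda_{j-1}-1)\gamma_H^*(B)
\le\frac{|R|}{j}+(\lambda_j-1)\gamma_H^*(B).\qquad∎$$

We will sample a vertex from the set $M$ in the next lemma. We have no useful upper bound on the parameter $d$, and we will not need one. A large $d$ weakens (i) but strengthens (ii), and in our applications the loss is linear in $d$ while the gain is exponential.

**Lemma 6.** *Let $C$ and $L$ be positive integers with $\lambda_{CL}<C$. Let $B\subseteq V(H)$ be nonempty, and suppose that $b:=\gamma_H(B)\ge C\gamma_H^*(B)$. Then there are a set $M\subseteq B$ with $|M|=Lb$ and an integer $d\ge1$ such that:*

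*(i) $|N[v]\cap M|\le d$ for every $v\in V(H)$;*

*(ii) every $R\subseteq B$ satisfies*
$$|R|\ge Lb+d\left(\gamma_H(R)-\frac{\lambda_{CL}}{C}\,b\right).$$

*Proof.* Put $j=CL$. If $|B|<Lb$, then Lemma 5 gives $b\le\lambda_jb/C<b$, which is impossible. So $|B|\ge Lb$.

Among the subsets of $B$ of size $Lb$, choose $M$ minimizing
$$d=\max_{v\in V(H)}|N[v]\cap M|.$$
Then (i) holds. Weight $1/d$ on each vertex of $M$ is a fractional packing of $B$. Thus $Lb/d\le b/C$, that is, $d\ge j$.

Let $R\subseteq B$. As long as at least $Lb$ vertices of $R$ remain undominated, the minimality of $d$ provides a vertex dominating at least $d$ of them. Choose such vertices until the undominated set $R'$ has fewer than $Lb$ elements. Lemma 5 applied to $R'$ gives
$$\gamma_H(R)\le\frac{|R|-|R'|}{d}+\frac{|R'|}{j}+(\lambda_j-1)\frac bC.$$
Since $d\ge j$, the right-hand side does not decrease when $|R'|$ is replaced by $Lb$. Therefore
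$$\gamma_H(R)\le\frac{|R|-Lb}{d}+\frac{\lambda_j}{C}\,b,$$
which is (ii). ∎

## 3. Proof of Theorem 1

### Rounding the projection

**Proposition 7.** *Suppose that $f$ weakly $6$-dominates $A\times B$, that $B\neq\emptyset$, and that $b:=\gamma_H(B)\ge3\gamma_H^*(B)$. Then there is a random set $S\subseteq V(G)$ that always dominates $A$ and satisfies*
$$\Pr(g\in S)\le F(g)/b\quad\text{for every }g\in V(G).$$
*Consequently $|f|\ge\gamma_G(A)\gamma_H(B)$.*

*Proof.* Put $x_g=F(g)/b$. Since $\lambda_9=7129/2520<2.83$, Lemma 6 applies with $C=L=3$. Let $M$ and $d$ be as in that lemma.

Choose $h\in M$ uniformly at random. Independently of $h$, form $Z\subseteq V(G)$ by including each vertex $g$ independently with probability $1-e^{-x_g/2}$. Set
$$S=X_h\cup Z\cup\bigl(A\setminus N_G[X_h\cup Z]\bigr).$$
This set always dominates $A$.

Fix $g\in V(G)$ and write $x=x_g$. We must show that $\Pr(g\in S)\le x$, so we may assume $x\le1$. We have
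$$\pi:=\Pr(g\in X_h)=\frac{|Y_g\cap M|}{3b}\le\frac x3,\qquad \Pr(g\in Z)\le\frac x2.$$
If $g\notin A$, these two bounds suffice. Assume from now on that $g\in A$, and put
$$\ell=\Pr(g\notin N_G[X_h]),\qquad t=\frac{3|R_g|}{b}.$$

Clearly $\ell\le1-\pi$. Lemma 4(c) and Lemma 6(i) also give
$$6\ell|M|\le\sum_{h'\in M}\sum_{v\in N_H[h']}f(g,v)
=\sum_{v\in V(H)}f(g,v)\,|N_H[v]\cap M|\le dF(g).$$
Hence
$$\ell\le dx/18.\tag{1}$$

By Lemma 4(b), the probability that $Z$ misses $N_G(g)$ is
$$\exp\left(-\frac{F(N_G(g))}{2b}\right)\le e^{-t}.$$
By independence, $\Pr(g\notin N_G[X_h\cup Z])\le\ell e^{-x/2}e^{-t}$. The union bound now gives
$$\Pr(g\in S)\le\frac{5x}{6}+\ell e^{-t}.\tag{2}$$
For larger $x$ we use a sharper estimate:
$$\begin{aligned}
\Pr(g\notin S)&=\Pr(g\notin X_h\cup Z)-\Pr(g\notin N_G[X_h\cup Z])\\
&\ge e^{-x/2}\bigl(1-\pi-\ell e^{-t}\bigr)\\
&\ge e^{-x/2}\left(1-\frac x3\right)\bigl(1-e^{-t}\bigr).
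\end{aligned}\tag{3}$$

Next we bound $t$ from below. By Lemma 4(a), $\gamma_H(R_g)\ge(1-x)b$. Since $\gamma_H^*(B)\le b/3$, Lemma 5 gives $t\ge j(4-3x-\lambda_j)$ for every $j\ge1$. For $j=1,2,4$ this reads
$$t\ge3-3x,\qquad t\ge5-6x,\qquad t\ge\tfrac{23}{3}-12x.\tag{4}$$
Lemma 6(ii) gives
$$t\ge9+d(3-3x-\lambda_9).\tag{5}$$
We finish by considering four ranges of $x$.

**Case 1: $0\le x\le1/20$.** By (5), $t\ge9+d/50$. Using (1) and the inequality $ue^{-u}\le1$, we get
$$\ell e^{-t}\le\frac{dx}{18}\,e^{-9-d/50}\le\frac{50}{18}\,e^{-9}x\le\frac x6.$$
So (2) gives $\Pr(g\in S)\le x$.

**Case 2: $1/20\le x\le1/5$.** By (4), $t\ge\frac{23}{3}-\frac{12}{5}>5$. Thus $\ell e^{-t}\le e^{-5}<\frac1{120}\le\frac x6$, and (2) applies again.

**Case 3: $1/5\le x\le2/3$.** The function $5-6x+\ln(5x^2/6)$ is concave. Its values at the two endpoints are $3.8-\ln30>0$ and $1-\ln2.7>0$. By (4), therefore,
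$$e^{-t}\le e^{6x-5}\le\tfrac56x^2.$$
For $0\le x\le1$, the power series of the exponential gives
$$e^{x/2}\le1+\frac x2+\left(\sqrt e-\frac32\right)x^2\le1+\frac x2+\frac{x^2}{6}.$$
Moreover,
$$\left(1-\frac x3\right)\left(1-\frac{5x^2}{6}\right)-(1-x)\left(1+\frac x2+\frac{x^2}{6}\right)=\frac{x}{18}\,(3-9x+8x^2)\ge0,$$
because the quadratic has negative discriminant. Substituting into (3) gives $\Pr(g\notin S)\ge1-x$.

**Case 4: $2/3\le x\le1$.** Put $\delta=1-x\in[0,1/3]$. By (4),
$$1-e^{-t}\ge1-e^{-3\delta}=2e^{-3\delta/2}\sinh(3\delta/2)\ge3\delta e^{-3\delta/2}.$$
So (3) gives
$$\Pr(g\notin S)\ge\delta(2+\delta)e^{-1/2-\delta}\ge\delta\cdot\tfrac73e^{-5/6}\ge\delta=1-x.$$
Here we used that $(2+\delta)e^{-\delta}$ is decreasing for $\delta\ge0$, and that $e^5<149<(7/3)^6$.

Thus $\Pr(g\in S)\le x_g$ for every $g$. Summing over $g$ gives $\gamma_G(A)\le\mathbb E|S|\le|f|/b$. ∎

### Removing the hypothesis on $B$

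Theorem 1 is the case $A=V(G)$, $B=V(H)$ of the following statement.

**Theorem 8.** *If $f$ $6$-dominates $A\times B$, then $|f|\ge\gamma_G(A)\gamma_H(B)$.*

*Proof.* Fix $G$ and $H$, and suppose that $(A,B,f)$ is a counterexample with $|f|$ minimum. Put $a=\gamma_G(A)$ and $b=\gamma_H(B)$. Since $|f|<ab$, both $A$ and $B$ are nonempty.

We claim that $F(g)<b$ for every $g\in V(G)$. Suppose instead that $F(g)\ge b$. Let $A'=A\setminus N_G[g]$, and obtain $f'$ from $f$ by setting its values on $\{g\}\times V(H)$ to zero. No vertex of $A'\times B$ lies in or is adjacent to $\{g\}\times V(H)$. Hence $f'$ $6$-dominates $A'\times B$. Also $\gamma_G(A')\ge a-1$, so
$$|f'|\le|f|-b<(a-1)b\le\gamma_G(A')\gamma_H(B).$$
This is a smaller counterexample, which proves the claim. By symmetry, $\sum_gf(g,h)<a$ for every $h\in V(H)$.

Let $\alpha$ and $\beta$ be maximum fractional packings of $A$ and $B$. Both have positive weight. Then
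$$\begin{aligned}
6|\alpha||\beta|
&\le\sum_{g,h}\alpha(g)\beta(h)\,f\bigl(N_{G\square H}[(g,h)]\bigr)\\
&\le\sum_{u,v}f(u,v)\Bigl(\alpha(u)\,\beta(N_H[v])+\alpha(N_G[u])\,\beta(v)\Bigr)\\
&\le\sum_{u,v}f(u,v)\bigl(\alpha(u)+\beta(v)\bigr)\\
&\le b|\alpha|+a|\beta|.
\end{aligned}$$
Dividing by $|\alpha||\beta|$ gives
$$6\le\frac{\gamma_H(B)}{\gamma_H^*(B)}+\frac{\gamma_G(A)}{\gamma_G^*(A)}.$$
One of these two ratios is at least $3$. Proposition 7, with the factors interchanged if necessary, gives $|f|\ge ab$. This is a contradiction. ∎

## 4. Proof of Theorem 2

For smaller $k$ we sample only vertices of $H$, and we treat separately the vertices of $G$ on which $F$ is large.

**Lemma 9.** *Suppose that $b:=\gamma(H)\ge32\gamma^*(H)$. There is a random set $T\subseteq V(H)$ such that:*

*(i) $\Pr(v\in T)\le\dfrac1{3b}$ for every $v\in V(H)$;*

*(ii) $\Pr(T\subseteq N[Y])\le\dfrac{2|Y|}{3b}$ for every $Y\subseteq V(H)$ with $|Y|\le\frac34b$.*

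*Proof.* Since $\lambda_{384}\le1+\ln384<7$, Lemma 6 applies with $B=V(H)$, $C=32$ and $L=12$. Let $M$ and $d$ be as in that lemma.

Choose $h\in M$ uniformly. Independently, let $T'$ contain each vertex of $H$ independently with probability $1/(4b)$. Put $T=\{h\}\cup T'$. Then (i) holds because $\frac1{12b}+\frac1{4b}=\frac1{3b}$.

For (ii), put $R=V(H)\setminus N[Y]$. Then $\gamma_H(R)\ge b-|Y|\ge b/4$, so Lemma 6(ii) gives $|R|\ge12b+db/32$. Lemma 6(i) gives $|N[Y]\cap M|\le d|Y|$. Therefore
$$\Pr(T\subseteq N[Y])\le\frac{d|Y|}{12b}\,e^{-|R|/(4b)}
\le\frac{d|Y|}{12b}\,e^{-3-d/128}
\le\frac{128}{12e^3}\cdot\frac{|Y|}{b}\le\frac{2|Y|}{3b}.\qquad∎$$

*Proof of Theorem 2.* We prove both parts together. In (a), let $f$ be a minimum Roman $\{2\}$-dominating function of $G\square H$, and let $k=2$. In (b), let $f$ be the indicator function of a minimum dominating set of $G\square H$, and let $k=1$. In either case, Lemma 4 applies with $A=V(G)$ and $B=V(H)$.

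Put $b=\gamma(H)$ and $x(g)=F(g)/b$. We construct a random dominating set of $G$ with expected size at most $x(V(G))=|f|/b$.

**Step 1: heavy vertices.** Let $W=\{g:x(g)\ge3/4\}$, and let $W_0$ be the set of isolated vertices of $G[W]$. By Ore's theorem [11], a graph with no isolated vertices has a dominating set containing at most half of its vertices. So $W\setminus W_0$ can be dominated by at most $|W\setminus W_0|/2$ vertices.

In $W_0$, choose a maximal family of disjoint pairs such that each pair has a common neighbour in $G$. Let $P$ be the set of unpaired vertices of $W_0$. Adding one common neighbour for each pair, we obtain a set $S_0$ that dominates $W\setminus P$, with
$$|S_0|\le|W\setminus P|/2.$$

The sets $N[p]$ for $p\in P$ are pairwise disjoint, and $N(p)\cap W=\emptyset$. Put $O=V(G)\setminus(W\cup N[P])$. Then $W\setminus P$, $O$ and the sets $N[p]$ partition $V(G)$.

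**Step 2: the weight near $P$.** Call $p\in P$ *exceptional* if we are in case (b), $F(p)<b$ and $F(N(p))=1$. We claim that every other $p\in P$ satisfies
$$x(N[p])\ge1+\tfrac13x(N(p)).\tag{6}$$

With $m=F(N(p))$, inequality (6) says that $b-F(p)\le2m/3$. This is clear if $F(p)\ge b$, so assume $F(p)<b$. In case (a), Lemma 4 gives $b-F(p)\le|R_p|\le m/2$.

In case (b), Lemma 4 gives $1\le|R_p|\le m$. Since $p$ is not exceptional, $m\ge2$. As $H$ has diameter at most two, any two of its vertices can be dominated by one vertex. Hence
$$b-F(p)\le\gamma_H(R_p)\le\lceil m/2\rceil\le2m/3.$$
This proves (6).

Now let $p$ be exceptional. Exactly one neighbour $q_p$ of $p$ has $F(q_p)>0$, and $Y_{q_p}$ consists of a single vertex $z_p$. By Lemma 4, $R_p$ is nonempty and contained in $\{z_p\}$. So $R_p=\{z_p\}$, and Lemma 4(a) gives $F(p)\ge b-1$. Thus
$$z_p\notin Y_p\qquad\text{and}\qquad x(N[p])\ge1.\tag{7}$$

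**Step 3: the dominating set.** Take $T$ from Lemma 9, and define
$$X=\bigcup_{h\in T}X_h,\qquad U=\{g\in O:T\subseteq N_H[Y_g]\},$$
$$P'=P\setminus\{p:p\text{ is exceptional and }z_p\in T\}.$$
Put $S_1=P'\cup(X\setminus P)\cup U$. We check that $S_0\cup S_1$ dominates $G$.

The set $S_0$ dominates $W\setminus P$, and $P'\cup U$ dominates $N[P']\cup U$.

If $g\in O\setminus U$, then $T$ meets $R_g$. By Lemma 4(b), $g$ has a neighbour in $X$. This neighbour is not in $P$, since $g\notin N[P]$.

It remains to consider $N[p]$ for $p\in P\setminus P'$. Here $z_p\in T$, so $q_p\in X\setminus P$, and $q_p$ dominates itself and $p$. Any other $u\in N(p)$ has $Y_u=\emptyset$, so $z_p\in R_u$. Hence $u$ has a neighbour $w\in X_{z_p}\subseteq X$. By (7), $w\ne p$. Also $w\notin P\setminus\{p\}$, because the closed neighbourhoods of the vertices of $P$ are disjoint. So $w\in S_1$.

**Step 4: the expected size.** By Lemma 9,
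$$\Pr(g\in X)\le\tfrac13x(g)\quad(g\in V(G)),\qquad
\Pr(g\in U)\le\tfrac23x(g)\quad(g\in O).$$
We bound the contribution of each part of the partition.

- Since $x(g)\ge3/4$ on $W$,
$$|S_0|+\mathbb E|S_1\cap(W\setminus P)|\le\sum_{g\in W\setminus P}\left(\frac12+\frac{x(g)}3\right)\le x(W\setminus P).$$
- We have $\mathbb E|S_1\cap O|\le\frac13x(O)+\frac23x(O)=x(O)$.
- If $p\in P$ is not exceptional, then $\mathbb E|S_1\cap N[p]|\le1+\frac13x(N(p))\le x(N[p])$ by (6).
- If $p$ is exceptional, then $S_1\cap N[p]$ is $\{q_p\}$ when $z_p\in T$, and $\{p\}$ otherwise. Its size is $1\le x(N[p])$ by (7).

Adding these bounds gives $\gamma(G)\le|S_0|+\mathbb E|S_1|\le|f|/b$. ∎

## 5. Proof of Corollary 3

We verify that the hypotheses of Theorem 2(b) hold with probability tending to $1$.

The probability that some two vertices have no common neighbour is at most $n^2e^{-p^2(n-2)}=o(1)$. So $H$ has diameter at most two with probability $1-o(1)$.

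By Chernoff's inequality, the probability that some vertex has degree less than $np/2$ is at most $ne^{-\Omega(np)}=o(1)$. When there is no such vertex, the constant function $2/(np)$ is fractionally dominating, and $\gamma^*(H)\le2/p$.

Finally, put $s=\lfloor64/p\rfloor$, so that $s\ln n=o(n)$. Since $1-p\ge e^{-p/(1-p)}\ge e^{-p/\varepsilon}$, we have $(1-p)^s\ge e^{-64/\varepsilon}$. The expected number of dominating sets of size $s$ is therefore
$$\binom ns\bigl(1-(1-p)^s\bigr)^{n-s}\le\exp\bigl(s\ln n-(n-s)e^{-64/\varepsilon}\bigr)=o(1).$$
Hence $\gamma(H)>64/p\ge32\gamma^*(H)$ with probability $1-o(1)$, and Theorem 2(b) applies. ∎
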